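\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathscr C}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of controllability for quasi-linear NLS]{A short proof of the controllability of quasi-linear Hamiltonian Schr\"odinger equations on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Iandoli and Niu: under the geometric control condition, a class of quasi-linear Hamiltonian Schr\"odinger equations on $\T^d$ is exactly controllable, in any time, between small states of $H^s$, $s>d/2+2$. The proof rests on a symmetric paralinearization, one explicit commutator identity and Schauder's theorem. It needs no diagonalization, semiclassical analysis or iterative scheme.
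\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note concerns the internal control of the equation
\begin{equation}\label{NLS}
\ii u_t+\Delta u+g_1'(|u|^2)\Delta\big(g_1(|u|^2)\big)u+g_2(|u|^2)u=f
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, $d\ge1$. Here $g_1,g_2$ are real polynomials with $g_1(0)=g_2(0)=0$, and the control $f$ acts in a region of the following kind.

\begin{definition}\label{gcc}
An open set $\omega\subset\T^d$ satisfies the \emph{geometric control condition} if each ray $\{x+t\theta:t>0\}$, with $x\in\T^d$ and $\theta\in\mathbb S^{d-1}$, meets $\omega$.
\end{definition}

\noindent Writing $\jp\xi=(1+|\xi|^2)^{1/2}$, we use on $H^m=H^m(\T^d)$ the norm $\|u\|_m^2=\sum_{\xi\in\Z^d}\jp\xi^{2m}|\hat u(\xi)|^2$. We prove the following result, due to Iandoli and Niu \cite[Theorem 1.2]{IN}.

\begin{theorem}{\bf (Exact controllability).}\label{main}
Fix $T>0$, $s>d/2+2$ and an open set $\omega$ satisfying the geometric control condition. There is $\epsilon_0>0$ with the following property. Whenever $u_{in},u_{end}\in H^s(\T^d;\C)$ and $\|u_{in}\|_s+\|u_{end}\|_s<\epsilon_0$, one can find $f\in C([0,T];H^s)$, with $\operatorname{supp}f(t)\subset\omega$ for every $t$, such that \eqref{NLS} has exactly one solution $u\in C([0,T];H^s)$ with $u(0)=u_{in}$, and this solution satisfies $u(T)=u_{end}$.
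\end{theorem}

For the linear equation, the sufficiency of the geometric control condition goes back to Lebeau \cite{Lebeau}. For semi-linear equations see Dehman--G\'erard--Lebeau \cite{DGL} and Laurent's survey \cite{Laurent}. Quasi-linear equations on the circle were controlled by Baldi--Haus--Montalto \cite{BHM} with a Nash--Moser scheme. The Cauchy problem for \eqref{NLS} at the present regularity is studied in \cite{Iandoli}.

To our knowledge, the only earlier proof of Theorem \ref{main} is the one in \cite{IN}, which adapts the work on water waves of Alazard--Baldi--Han-Kwan \cite{ABK} and Zhu \cite{Zhu}. There the paralinearized system is diagonalized, and its $L^2$ observability is obtained from functional calculus, semiclassical defect measures and a Littlewood--Paley summation. The control operator is then lifted from $L^2$ to $H^s$. A chain of contraction estimates, a Bona--Smith argument and a time reversal complete the proof.

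We keep the general plan of these works: paralinearize \cite{Bony}, freeze the coefficients, and control the linear system by the Hilbert Uniqueness Method \cite{Lions} and a compactness--uniqueness argument \cite{BLR}. The steps listed in the previous paragraph are replaced by three observations.

\emph{The nonlinearity factorizes.} In real coordinates the quasi-linear term is $n(u)\Delta G(u)$, with $G$ scalar and $n=\nabla G$. Its paralinearization $T_n\Delta(T_n\cdot u)$ is exactly symmetric. All the energy estimates then follow by commuting the equation with powers of its generator, a device going back to Kato \cite{Kato}. They use only the boundedness of paraproducts.

\emph{One commutator gives observability at high frequencies.} We write down an operator $Q$ such that $[\Delta,Q]=(1-\Delta)^{-s}$, up to a term supported in $\omega$ and a term of lower order. This identity tolerates small second order perturbations of $\Delta$. It yields observability directly in $H^{-s}$, hence controls in $C([0,T];H^s)$. Commutators of this type are used for the free equation in \cite{DGL} and \cite[Section 3]{Laurent}, where a transport equation is solved locally along each ray. Here we solve the damped transport equation globally, by its usual integral formula.

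\emph{Compactness replaces contraction.} The paralinearization loses no derivatives, so Schauder's theorem applies in a weaker norm. The fixed point solves a linear problem and is therefore continuous in $H^s$. Fixed points by compactness are classical in semi-linear control \cite{Zuazua}. For the use of paraproducts to make standard fixed point theorems applicable, see \cite{Hormander,AS}.

No result from the papers just cited is used. Besides elementary analysis, we need two classical theorems. \emph{Interpolation}: an operator bounded by $C$ on $H^M$ and on $H^{-M}$ is bounded by $C$ on $H^m$ for $|m|\le M$. \emph{Schauder's theorem}: a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.

Section \ref{sec:lwp} treats the linear Cauchy problem and Section \ref{sec:lin} the linear control problem. Theorem \ref{main} is proved in Section \ref{sec:exact}.

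\section{Well-posedness of the paralinearized equation}\label{sec:lwp}
We identify $\C$ with $\R^2$, so that multiplication by $\ii$ becomes a real matrix $J$ with $J^2=-1$ and $J^*=-J$. All data and solutions are $\R^2$-valued. To expand them in Fourier series we view $\R^2$ inside $\C^2$. Scalar operators act on each component, and thus commute with $J$.

We denote by $(\cdot,\cdot)$ the Hermitian $L^2$ product for the normalized measure, and also the pairing of $H^m$ with $H^{-m}$. The norm of an operator from $H^m$ to $H^{m'}$ is written $\|\cdot\|_{m\to m'}$. We set
\[
\Lambda=(1-\Delta)^{1/2},\qquad |a|_r=\sum_{\xi}\jp\xi^r|\hat a(\xi)|\quad(r\ge0).
\]
If $m>d/2+r$, then $|a|_r\lesssim\|a\|_m$ and $H^m$ is an algebra. Implicit constants may depend on $d,s,T,\omega,g_1,g_2$ and on the Sobolev indices and symbols involved.

\subsection{Paraproducts}
For $\xi,\eta\in\Z^d$, write $\xi\approx\eta$ if $|\xi-\eta|\le\frac12\min(|\xi|,|\eta|)$. Then
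\begin{equation}\label{near}
\xi\approx\eta\ \Longrightarrow\ \tfrac23|\eta|\le|\xi|\le\tfrac32|\eta|,
\qquad
\xi\not\approx\eta\ \Longrightarrow\ |\xi|,|\eta|\le3|\xi-\eta|.
\end{equation}
For a scalar function $a$ define
\[
\widehat{T_aw}(\xi)=\sum_{\eta\approx\xi}\hat a(\xi-\eta)\hat w(\eta).
\]
If $a$ is real, then $T_a$ is symmetric and preserves real functions. If $a=(a_1,a_2)$, we put $T_a\phi=(T_{a_1}\phi,T_{a_2}\phi)$ for scalar $\phi$, and $T_a\cdot w=T_{a_1}w_1+T_{a_2}w_2$.

Let $\Gamma^\mu$ be the class of smooth functions on $\T^d\times\R^d$ with $|\partial_x^\alpha\partial_\xi^\beta p|\le C_{\alpha\beta}\jp\xi^{\mu-|\beta|}$. For $p\in\Gamma^\mu$, define $p(x,D)e^{\ii\xi\cdot x}=p(x,\xi)e^{\ii\xi\cdot x}$. The next lemma collects the standard facts of Bony's calculus that we need.

\begin{lemma}\label{para}
Let $m,\mu\in\R$.
\begin{itemize}
\item[(i)] $\|T_a\|_{m\to m}\lesssim|a|_0$.
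\item[(ii)] $\|a-T_a\|_{0\to2}+\|a-T_a\|_{-2\to0}\lesssim|a|_2$, and $\|(a-T_a)w\|_s\lesssim\|a\|_s|w|_0$.
\item[(iii)] If $G$ is a polynomial on $\R^2$ without constant or linear terms, and $\|u\|_s\le1$, then $\|G(u)-T_{\nabla G(u)}\cdot u\|_{s+2}\lesssim\|u\|_s^2$.
\item[(iv)] If $p\in\Gamma^\mu$, then $\|p(x,D)\|_{m\to m-\mu}\lesssim1$ and $\|[p(x,D),T_a]\|_{m\to m-\mu+1}\lesssim|a|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the first and second implications in \eqref{near}, respectively, and Young's inequality $\ell^1*\ell^2\subset\ell^2$.

For (iii), it suffices to consider a monomial $v_1\cdots v_\nu$, where $\nu\ge2$ and each $v_j$ is a component of $u$. The $\xi$-th Fourier coefficient of the difference is
\[
\sum_{\eta_1+\dots+\eta_\nu=\xi}\big(1-\#\{j:\eta_j\approx\xi\}\big)\,\hat v_1(\eta_1)\cdots\hat v_\nu(\eta_\nu).
\]
Let $N_1\ge N_2$ be the two largest of the $|\eta_j|$. If $N_1>3\nu N_2$, then $\eta_j\approx\xi$ holds for the largest frequency and for no other, so the term vanishes. Otherwise $\jp\xi^{s+2}\lesssim\jp{N_1}^s\jp{N_2}^2$. Young's inequality gives the bound $\|u\|_s|u|_2|u|_0^{\nu-2}$.

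For (iv), expand $p(x,D)=\sum_ke^{\ii k\cdot x}p_k(D)$. Here $|p_k(\xi)|+\jp\xi|\nabla p_k(\xi)|\le c_k\jp\xi^\mu$ with $c_k$ rapidly decreasing. Since $\|e^{\ii k\cdot x}\|_{m\to m}\lesssim\jp k^{|m|}$, the first estimate follows. Next,
\[
[e^{\ii k\cdot x}p_k(D),T_a]=e^{\ii k\cdot x}[p_k(D),T_a]+[e^{\ii k\cdot x},T_a]\,p_k(D).
\]
For $\xi\approx\eta$ we have $|p_k(\xi)-p_k(\eta)|\lesssim c_k|\xi-\eta|\jp\eta^{\mu-1}$, whence $\|[p_k(D),T_a]\|_{m\to m-\mu+1}\lesssim c_k|a|_1$. Finally,
\[
[e^{\ii k\cdot x},T_a]e^{\ii\eta\cdot x}=\sum_\ell\hat a(\ell)\big(\mathbf 1_{\eta+\ell\approx\eta}-\mathbf 1_{\eta+k+\ell\approx\eta+k}\big)e^{\ii(\eta+k+\ell)\cdot x}.
\]
In a nonzero term exactly one of the two relations holds. By \eqref{near}, the one that holds gives $\jp{\eta+k+\ell}^{m+1}\lesssim\jp k^{|m+1|}\jp\eta^{m+1}$, and the one that fails gives $\jp\eta\lesssim\jp k\jp\ell$. Thus $\|[e^{\ii k\cdot x},T_a]\|_{m\to m+1}\lesssim\jp k^{|m|+2}|a|_1$ for every $m$, and we may sum over $k$.
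\end{proof}

\subsection{Paralinearization}
Set $G(u)=g_1(|u|^2)/\sqrt2$ and $n(u)=\nabla G(u)=\sqrt2\,g_1'(|u|^2)u$. Then \eqref{NLS} reads
\begin{equation}\label{real}
\partial_tu=J\big(\NN(u)-f\big),\qquad \NN(u)=\Delta u+n(u)\Delta G(u)+g_2(|u|^2)u.
\end{equation}
For an $\R^2$-valued function $a$ define
\[
\A(a)=\Delta+V(a),\qquad V(a)w=T_a\Delta(T_a\cdot w).
\]
These operators are symmetric and preserve real functions. By Lemma \ref{para}(i), for every $m$,
\begin{equation}\label{Vlip}
\|V(a)-V(a')\|_{m+2\to m}\lesssim\big(\|a\|_{s-2}+\|a'\|_{s-2}\big)\|a-a'\|_{s-2}.
\end{equation}

\begin{proposition}[Paralinearization]\label{paralin}
The map $R(v):=\NN(v)-\A(n(v))v$ is continuous from $H^\sigma$ to $H^{\sigma-2}$ for $d/2+2<\sigma\le s$. Moreover, $\|R(v)\|_s\lesssim\|v\|_s^3$ when $\|v\|_s\le1$.
\end{proposition}

\begin{proof}
Continuity follows from \eqref{Vlip} and the algebra property. With $n=n(v)$ we have
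\[
R(v)=(n-T_n)\Delta G(v)+T_n\Delta\big(G(v)-T_n\cdot v\big)+g_2(|v|^2)v .
\]
Since $\|n\|_s\lesssim\|v\|_s$ and $|\Delta G(v)|_0\lesssim\|v\|_s^2$, the bound follows from Lemma \ref{para}(i)--(iii).
\end{proof}

\subsection{The linear Cauchy problem}
\begin{definition}
For $\delta>0$, let $\CC_\delta$ be the set of maps $a:[0,T]\to H^s(\T^d;\R^2)$ such that
\[
\|a(t)\|_s\le\delta,\qquad\|a(t)-a(t')\|_{s-2}\le\delta|t-t'|\qquad\text{for all }t,t'.
\]
\end{definition}

By the algebra property, there is $c_0\ge1$ such that $n(v)\in\CC_{c_0\delta}$ whenever $v\in\CC_\delta$ and $\delta\le1$. We shall also use the following consequence of the Arzel\`a--Ascoli theorem.
\begin{itemize}
\item[(AA)] A family of functions on $[0,T]$ that is uniformly bounded in $H^m$ and uniformly Lipschitz in $H^{m-2}$ is relatively compact in $C([0,T];H^{m'})$ for every $m'<m$.
\end{itemize}

\begin{proposition}\label{cauchy}
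There is $\delta_0>0$, depending only on $d$ and $s$, with the following property. Let $a\in\CC_{\delta_0}$, $\A=\A(a(t))$, $|m|\le s$ and $\tau\in[0,T]$. For $u_\tau\in H^m$ and $F\in L^1(0,T;H^m)$, the problem
\begin{equation}\label{lin}
\partial_tu=J(\A u+F),\qquad u(\tau)=u_\tau,
\end{equation}
has a unique solution in $L^\infty(0,T;H^m)$. It belongs to $C([0,T];H^m)$ and, uniformly in $a$,
\begin{equation}\label{energy}
\|u(t)\|_m\lesssim\|u_\tau\|_m+\Big|\int_\tau^t\|F\|_m\,dt'\Big|.
\end{equation}
If $w\in C([0,T];H^{-m})$ solves $\partial_tw=J\A w$, then
\begin{equation}\label{duality}
(u(t),Jw(t))-(u(\tau),Jw(\tau))=\int_\tau^t(F,w)\,dt'.
\end{equation}
\end{proposition}

\begin{proof}
Fix an odd integer $M=2k+1\ge s+2$. Let $\Pi_N$ be the projection onto the frequencies $|\xi|\le N$. On its range consider the ordinary differential equation $\dot w=J\A_Nw$, where $\A_N=\Pi_N\A\Pi_N$. All the constants below are independent of $N$.

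\emph{Step 1: bounds for the flow.} The operator $S=1-\A_N=\Lambda^2-\Pi_NV(a)\Pi_N$ is symmetric and Lipschitz in $t$. By \eqref{Vlip}, if $\delta_0$ is small, then on the range of $\Pi_N$
\[
(Sw,w)\simeq\|w\|_1^2,\qquad\|Sw\|_{j}\simeq\|w\|_{j+2},\qquad\|\dot Sw\|_{j}\lesssim\|w\|_{j+2}
\]
for $j=-1,1,\dots,M-2$. Let $w$ solve $\dot w=J\A_Nw=-JSw+Jw$, and put $z=(JS)^kw$. Then $\|z\|_1\simeq\|w\|_M$, and
\[
\dot z=-JSz+\rho,\qquad\rho=\big(\partial_t(JS)^k\big)w+(JS)^kJw,\qquad\|\rho\|_1\lesssim\|w\|_M.
\]
Since $(Sz,JSz)=0$, we obtain
\[
\Big|\frac d{dt}(Sz,z)\Big|=\big|(\dot Sz,z)+2(Sz,\rho)\big|\lesssim\|z\|_1^2\lesssim(Sz,z).
\]
By Gronwall's lemma, the flow $U_N(t,\tau)$ is bounded in $H^M$, uniformly for $t,\tau\in[0,T]$. The symmetry of $\A_N$ shows that $(w,Jw')$ is constant for any two solutions, that is,
\[
(U_N(t,\tau)\phi,J\phi')=(\phi,JU_N(\tau,t)\phi').
\]
Hence the flow is bounded in $H^{-M}$. By interpolation it is bounded in $H^m$ for all $|m|\le M$.

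\emph{Step 2: existence.} Let $|m|\le M$. By Duhamel's formula, the solutions of $\dot u_N=J(\A_Nu_N+\Pi_NF)$, $u_N(\tau)=\Pi_Nu_\tau$, satisfy \eqref{energy}. A weak-$*$ limit in $L^\infty(0,T;H^m)$ solves \eqref{lin} and satisfies \eqref{energy}.

\emph{Step 3: uniqueness and continuity.} Let $|m|\le s$, and let $u\in L^\infty(0,T;H^m)$ solve \eqref{lin}. If $w\in L^\infty(0,T;H^{2-m})$ solves $\partial_tw=J\A w$, then
\[
\frac d{dt}(u,Jw)=(\A u+F,w)-(u,\A w)=(F,w),
\]
as one checks by first replacing $u$ with $\Pi_Nu$. By Step 2, the value of $w$ at any given time can be prescribed in $H^{2-m}$. So this identity determines $u$.

If the data have two more derivatives, Step 2 gives $u\in L^\infty(0,T;H^{m+2})$. Then $\partial_tu\in L^1(0,T;H^m)$, and $u\in C([0,T];H^m)$. Continuity for general data, and \eqref{duality} for general $w$, follow by density from \eqref{energy}.
\end{proof}

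\section{$H^s$ controllability of the linear system}\label{sec:lin}
We fix $L>0$ and $0\le\chi\in C_c^\infty(\omega)$ such that
\begin{equation}\label{chi}
\int_0^L\chi(x-t\theta)\,dt\ge1\qquad\text{for all }(x,\theta)\in\T^d\times\mathbb S^{d-1}.
\end{equation}
To find them, take $0\le\chi_j\in C_c^\infty(\omega)$ increasing to $+\infty$ at each point of $\omega$. The open sets $\{(x,\theta):\int_0^j\chi_j(x-t\theta)\,dt>1\}$ increase, and by Definition \ref{gcc} they cover the compact set $\T^d\times\mathbb S^{d-1}$. So one of them is the whole set.

\subsection{Hilbert Uniqueness Method}
By \eqref{duality}, the system adjoint to \eqref{lin} is
\begin{equation}\label{adj}
\partial_tw=J\A(a)w.
\end{equation}

\begin{proposition}[Observability]\label{obs}
There is $\delta_1\in(0,\delta_0]$ such that, uniformly for $a\in\CC_{\delta_1}$, every solution $w\in C([0,T];H^{-s})$ of \eqref{adj} satisfies
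\[
\|w(0)\|_{-s}^2\lesssim\int_0^T\|\chi w\|_{-s}^2\,dt.
\]
\end{proposition}

The proof occupies Sections \ref{sec:weak} and \ref{sec:uc}. We first derive its consequence for the control problem.

\begin{proposition}\label{HUM}
Let $a\in\CC_{\delta_1}$, $u_{in},u_{end}\in H^s$ and $F\in L^\infty(0,T;H^s)$. There is a unique pair $(u,w)\in L^\infty(0,T;H^s\times H^{-s})$ such that, with $f=\chi\Lambda^{-2s}\chi w$,
\begin{equation}\label{system}
\left\{\begin{aligned}
&\partial_tu=J\big(\A(a)u+F-f\big),\qquad\partial_tw=J\A(a)w,\\
&u(0)=u_{in},\qquad u(T)=u_{end}.
\end{aligned}\right.
\end{equation}
Moreover, $u,f\in C([0,T];H^s)$ and, uniformly in $a$ and $t$,
\begin{equation}\label{cost}
\|u(t)\|_s+\|f(t)\|_s+\|w(t)\|_{-s}\lesssim\|u_{in}\|_s+\|u_{end}\|_s+\|F\|_{L^\infty H^s}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be the space of solutions of \eqref{adj} in $C([0,T];H^{-s})$. By Propositions \ref{cauchy} and \ref{obs}, it is a real Hilbert space for the product
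\[
\jp{w,w'}_W=\int_0^T(\Lambda^{-2s}\chi w,\chi w')\,dt,
\]
whose norm is equivalent to $\sup_t\|w(t)\|_{-s}$, uniformly in $a$. Given $w\in W$, we have $f\in C([0,T];H^s)$. Let $u$ solve the first equation of \eqref{system} with $u(0)=u_{in}$. The value $w'(T)$ of an element $w'\in W$ is arbitrary in $H^{-s}$. Hence, by \eqref{duality}, $u(T)=u_{end}$ if and only if
\[
\jp{w,w'}_W=\int_0^T(F,w')\,dt+(u_{in},Jw'(0))-(u_{end},Jw'(T))\qquad\text{for all }w'\in W.
\]
By the Riesz representation theorem this holds for exactly one $w\in W$, and its norm is bounded by the right-hand side of \eqref{cost}. Proposition \ref{cauchy} gives the remaining assertions.
\end{proof}

\subsection{Weak observability}\label{sec:weak}
\begin{lemma}\label{mult}
There are operators $Q$ and $K$ with symbols in $\Gamma^{-2s-1}$, and $B$ with symbol in $\Gamma^{-2s}$, such that
\begin{equation}\label{identity}
[\Delta,Q]=\Lambda^{-2s}-\chi B+K.
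\end{equation}
\end{lemma}

\begin{proof}
For $(x,\theta)\in\T^d\times\mathbb S^{d-1}$ set
\[
q(x,\theta)=\int_0^\infty E(t,x,\theta)\,dt,\qquad E(t,x,\theta)=\exp\Big(-\int_0^t\chi(x-\tau\theta)\,d\tau\Big).
\]
By \eqref{chi}, $E\le e^{1-t/L}$. Each derivative of $E$ in $(x,\theta)$ is bounded by a polynomial in $t$ times $E$, so $q$ is smooth. Also
\[
\theta\cdot\nabla_xE=\big(\chi(x-t\theta)-\chi(x)\big)E=-\partial_tE-\chi(x)E.
\]
Integrating in $t$ gives $\theta\cdot\nabla_xq=1-\chi q$.

Let $\psi\in C^\infty(\R^d)$ vanish near $0$ and equal $1$ for $|\xi|\ge1$. Define
\[
b(x,\xi)=\psi(\xi)\jp\xi^{-2s}q\Big(x,\frac\xi{|\xi|}\Big)\in\Gamma^{-2s},\qquad p(x,\xi)=\frac{b(x,\xi)}{2\ii|\xi|}\in\Gamma^{-2s-1},
\]
and put $B=b(x,D)$, $Q=p(x,D)$. Applying $[\Delta,Q]$ to $e^{\ii\xi\cdot x}$, we see that its symbol is exactly
\[
2\ii\xi\cdot\nabla_xp+\Delta_xp=\jp\xi^{-2s}-\chi b+\big((\psi-1)\jp\xi^{-2s}+\Delta_xp\big).
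\]
The last bracket belongs to $\Gamma^{-2s-1}$.
\end{proof}

\begin{proposition}\label{weak}
For $\delta$ small enough, and uniformly for $a\in\CC_\delta$, every solution $w\in C([0,T];H^{-s})$ of \eqref{adj} satisfies
\begin{equation}\label{weakobs}
\|w(0)\|_{-s}\lesssim\|\chi w\|_{L^2(0,T;H^{-s})}+\sup_t\|w(t)\|_{-s-1}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{cauchy} and density, we may assume that $w\in C([0,T];H^{2-s})$. Write $\A=\A(a)$ and $V=V(a)$. Since $Q$ commutes with $J$ and $\A$ is symmetric,
\[
\frac d{dt}(JQw,w)=-(Q\A w,w)+(Qw,\A w)=([\Delta,Q]w,w)+([V,Q]w,w).
\]
Inserting \eqref{identity} and integrating, we get
\begin{equation}\label{virial}
\int_0^T\|w\|_{-s}^2\,dt=(JQw,w)\Big|_0^T+\int_0^T\Big((Bw,\chi w)-(Kw,w)-([V,Q]w,w)\Big)dt.
\end{equation}
The entries of the matrix $[V,Q]$ are
\[
[T_{a_j}\Delta T_{a_l},Q]=[T_{a_j},Q]\Delta T_{a_l}+T_{a_j}[\Delta,Q]T_{a_l}+T_{a_j}\Delta[T_{a_l},Q].
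\]
By Lemma \ref{para}(iv), $[T_{a_j},Q]$ gains $2s+2$ derivatives, with norm $O(\delta)$. By \eqref{identity}, $[\Delta,Q]$ gains $2s$ derivatives. Thus $\|[V,Q]\|_{-s\to s}\lesssim\delta^2$. Moreover, $B$ maps $H^{-s}$ to $H^s$, while $Q$ and $K$ map $H^{-s}$ to $H^{s+1}$.

By \eqref{energy}, $\|w(t)\|_{-s}\simeq X:=\|w(0)\|_{-s}$ for all $t$. Hence \eqref{virial} yields
\[
X^2\lesssim X\Big(\|\chi w\|_{L^2(0,T;H^{-s})}+\sup_t\|w(t)\|_{-s-1}+\delta^2X\Big).
\]
For small $\delta$ the last term can be absorbed.
\end{proof}

\subsection{Unique continuation and proof of observability}\label{sec:uc}
\begin{proof}[Proof of Proposition \ref{obs}]
If the statement fails, there are $a_j\in\CC_{1/j}$ and corresponding solutions $w_j$ of \eqref{adj} with $\|w_j(0)\|_{-s}=1$ and $\chi w_j\to0$ in $L^2(0,T;H^{-s})$. By \eqref{energy} and (AA), a subsequence converges in $C([0,T];H^{-s-1})$. Its limit $w$ satisfies $\chi w=0$ and, by \eqref{Vlip}, $\partial_tw=J\Delta w$. By \eqref{weakobs}, $w\ne0$.

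Returning to complex notation, we have $w(t)=\sum_{N\ge0}e^{-\ii Nt}y_N$, where $y_N$ is the part of $w(0)$ with frequencies $|\xi|^2=N$. Let $\phi\in C_c^\infty(\{\chi>0\})$. Then $\sum_N|(y_N,\phi)|<\infty$, so the function
\[
h(\zeta)=\sum_{N\ge0}(y_N,\phi)\,\zeta^N
\]
is holomorphic in the unit disc and continuous up to the boundary. It vanishes on an arc, because $h(e^{-\ii t})=(w(t),\phi)=0$ for $t\in[0,T]$. By the Schwarz reflection principle, $h\equiv0$. Thus each trigonometric polynomial $y_N$ vanishes on the nonempty open set $\{\chi>0\}$, and hence everywhere. So $w=0$, a contradiction.
\end{proof}

\section{Exact controllability}\label{sec:exact}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Fix $\sigma\in(d/2+2,s)$, and let $0<\epsilon\le1/2$ satisfy $2c_0\epsilon\le\delta_1$. By (AA) and Fatou's lemma, the convex set $\CC_\epsilon$ is compact in $Y=C([0,T];H^\sigma)$.

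Let $v\in\CC_\epsilon$. Then $n(v)\in\CC_{\delta_1}$. By Proposition \ref{paralin}, $R(v)$ is continuous in $H^{\sigma-2}$ and bounded in $H^s$, so $R(v)\in L^\infty(0,T;H^s)$. Let $(u,w)$ be the solution of \eqref{system} with
\[
a=n(v),\qquad F=R(v),
\]
and set $\Phi(v)=u$. By \eqref{cost}, Proposition \ref{paralin} and the equation for $u$,
\[
\|u\|_{L^\infty H^s}+\|\partial_tu\|_{L^\infty H^{s-2}}\le C_1\big(\|u_{in}\|_s+\|u_{end}\|_s+\epsilon^3\big),
\]
with $C_1$ independent of $\epsilon$. We fix $\epsilon$ so small that $C_1\epsilon^2\le1/2$, and put $\epsilon_0=\epsilon/(2C_1)$. Then $\Phi$ maps $\CC_\epsilon$ into itself.

To see that $\Phi$ is continuous, let $v_j\to v$ in $\CC_\epsilon$ for the norm of $Y$. Uniformly in $t$, we have $R(v_j)\to R(v)$ in $H^{\sigma-2}$ and, by \eqref{Vlip}, $\A(n(v_j))\to\A(n(v))$ in each norm $\|\cdot\|_{m+2\to m}$. The corresponding pairs $(u_j,w_j)$ are bounded in $L^\infty(0,T;H^s\times H^{-s})$ by \eqref{cost}. By their equations and (AA), they are relatively compact in $Y\times C([0,T];H^{-s-1})$. Every limit point lies in $L^\infty(0,T;H^s\times H^{-s})$ and solves \eqref{system} with $a=n(v)$ and $F=R(v)$. By the uniqueness in Proposition \ref{HUM}, $u_j\to\Phi(v)$ in $Y$.

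Schauder's theorem now gives $u\in\CC_\epsilon$ with $\Phi(u)=u$. Since $\A(n(u))u+R(u)=\NN(u)$, this function solves \eqref{real} with $u(0)=u_{in}$ and $u(T)=u_{end}$. The control $f=\chi\Lambda^{-2s}\chi w$ is supported in $\operatorname{supp}\chi\subset\omega$, and $u,f\in C([0,T];H^s)$ by Proposition \ref{HUM}.

\smallskip
\emph{Uniqueness.} Let $u'\in C([0,T];H^s)$ be any solution of \eqref{real} with the same $f$ and the same initial datum. Let $[0,t_0]$ be the largest interval starting at $0$ on which $u'=u$, and suppose that $t_0<T$. By the equation, $\partial_tu$ and $\partial_tu'$ are continuous in $H^{s-2}$ and agree at $t_0$. Hence, on some interval $I=[t_0,t_1]$ with $t_1>t_0$, both $u$ and $u'$ obey the bounds defining $\CC_{2\epsilon}$. Put
\[
z=u-u',\qquad a=\int_0^1n(u'+\lambda z)\,d\lambda .
\]
On $I$ the function $a$ obeys the bounds defining $\CC_{\delta_1}$. Pointwise we have
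\[
G(u)-G(u')=a\cdot z,\qquad|n(u)-a|+|n(u')-a|\lesssim|z|.
\]
Since $\Delta G(u)$ and $\Delta G(u')$ are bounded functions, it follows that
\[
\NN(u)-\NN(u')=\Delta z+a\Delta(a\cdot z)+O(|z|).
\]
Furthermore,
\[
a\Delta(a\cdot z)-V(a)z=(a-T_a)\Delta(a\cdot z)+T_a\Delta\big((a-T_a)\cdot z\big),
\]
and by Lemma \ref{para}(i)--(ii) the $L^2$ norm of this expression is $O(\|z\|_0)$. Thus
\[
\partial_tz=J(\A(a)z+F),\qquad\|F\|_0\lesssim\|z\|_0,\qquad z(t_0)=0.
\]
Proposition \ref{cauchy}, applied on $I$ with $m=0$, gives $\|z(t)\|_0\lesssim\int_{t_0}^t\|z\|_0\,dt'$. By Gronwall's lemma $z=0$ on $I$, contrary to the choice of $t_0$.
\end{proof}

\end{document}
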